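\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\FM}{\mathtt{FM}}
\newcommand{\GA}{\mathtt{G}_{A}}
\newcommand{\en}{\mathtt{e}_{n}^{\vee}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\TT}{\mathtt{T}}
\newcommand{\DD}{\mathtt{D}_{n}}
\newcommand{\OmPA}{\Omega_{\mathrm{PA}}}
\newcommand{\Omtr}{\Omega_{\mathrm{triv}}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{The Lambrechts--Stanley Model via Stokes' Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Idrissi's theorem that the Lambrechts--Stanley algebras are real models of the configuration spaces of a simply connected closed smooth manifold, and of its operadic refinement for framed manifolds of dimension at least $4$.
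  We regard labeled graphs as formal iterated integrals and evaluate them both in differential forms and in the Lambrechts--Stanley algebras.
  Once the two evaluations of closed graphs are joined by a homotopy, a single application of Stokes' formula shows that both maps are quasi-isomorphisms.
  The first theorem requires no operads and no semi-algebraic geometry.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a closed smooth $n$-manifold $M$ and a finite set $U$, let
\[ \Conf_{U}(M) = \{ \text{injective maps } U \to M \}, \qquad \Conf_{k}(M) = \Conf_{\{1,\dots,k\}}(M). \]
It is an old problem to decide how much of the topology of these spaces can be read off from the homotopy type of $M$.
Homotopy equivalent lens spaces can have inequivalent configuration spaces~\cite{LoS05}.
For simply connected manifolds no such example is known; see~\cite{Idr26} for recent progress.

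Over the real numbers the simply connected case has an explicit solution.
Lambrechts and Stanley showed that $M$ is then modeled by a commutative differential graded algebra (CDGA) $A$ satisfying Poincar\'e duality at the cochain level~\cite{LS08a}.
They proposed finite-dimensional CDGAs $\GA(k)$, built from $A$ alone, as models of the configuration spaces~\cite{LS08b}.
Our purpose is to give a short proof of the following theorem.

\begin{thrm}[Idrissi~\cite{Idr19}]
  \label{thm.A}
  Suppose that the closed smooth manifold $M$ is simply connected.
  For every Poincar\'e duality CDGA $A$ quasi-isomorphic to $\Omega(M)$ and every $k \ge 0$, the CDGAs $\GA(k)$ and $\Omega(\Conf_{k}(M))$ are quasi-isomorphic.
\end{thrm}

\begin{coro}[\cite{CW23,Idr19}]
  If two such manifolds have the same real homotopy type, then so do their configuration spaces.
\end{coro}

A framing of $M$ makes the compactified configuration spaces $\FM_{M}$ a right module over the Fulton--MacPherson operad $\FM_{n}$.
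Our argument also proves the refinement which takes this action into account.
Here $\en = H^{*}(\FM_{n})$, and $\OmPA$ denotes piecewise semi-algebraic forms.

\begin{thrm}[Idrissi~\cite{Idr19}]
  \label{thm.B}
  Suppose in addition that $M$ is framed and $n \ge 4$.
  Then $\GA$ is a Hopf right $\en$-comodule, and the pair $(\GA,\en)$ is weakly equivalent to the pair $(\OmPA(\FM_{M}),\OmPA(\FM_{n}))$.
\end{thrm}

Before~\cite{Idr19}, the model had been established for smooth projective varieties~\cite{Kri94} and, under extra hypotheses, for two points~\cite{LS04,CB15}.
The general proofs adapt Kontsevich's graph integrals~\cite{Kon99,LV14}.
Idrissi's proof uses semi-algebraic forms, operadic twisting, a propagator with an extra vanishing property, several spectral sequences, the cohomology of Kontsevich's graph cooperad, and the additive computation of~\cite{LS08b}.
Independence of $A$ is a further step.
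Campos and Willwacher~\cite{CW23} construct a graphical model for every closed oriented manifold, and sketch how Theorem~\ref{thm.A} follows from it.
Willwacher~\cite{Wil23} obtains rational graphical models for parallelized manifolds by obstruction theory in Hopf comodules.

We keep the graph integrals, and shorten the argument around them by means of three observations.
\begin{enumerate}
\item The algebras $\GA$ have their own operation ``integrate out a point'', which satisfies Stokes' formula.
  Hence one algebra $\TT$ of formal integrals maps both to $\GA$ and to smooth forms on the open configuration spaces.
\item Stokes' formula gives an exact identity~\eqref{eq.key} which describes how $\TT$ changes when a point is added.
  It matches the Gysin sequence for forms and the Arnold basis for $\GA$.
  One short induction then treats both maps, with no prior knowledge of the cohomology of any of the three algebras.
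\item The two evaluations of closed graphs are joined by a homotopy, which is built one edge at a time by integrating polynomials.
  This works for any $A$ and any propagator.
  In particular we never compare two Poincar\'e duality models, which is a delicate matter in itself~\cite{Haj26}.
\end{enumerate}
As a result, Theorem~\ref{thm.A} needs none of the ingredients of Idrissi's proof listed above, apart from one finite filtration in Lemma~\ref{lem.exact}.
For $M = S^{2}$ we quote Kriz's theorem, as does~\cite{Idr19}.
For Theorem~\ref{thm.B}, whose statement involves semi-algebraic forms and includes the formality of $\FM_{n}$, we quote these two theories.
No result of~\cite{Idr19} is used.

Several ideas are borrowed.
The labeled graphs, the degree count in Lemma~\ref{lem.exact} and the idea of inducting on the number of points are those of~\cite{CW23,Idr19}.
The cancellation at leaves and the base change along a homotopy of partition functions come from~\cite{Idr19}.
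The vanishing of hidden faces is Kontsevich's argument~\cite{Kon94}, and strings of bivalent vertices are removed as in~\cite[Proposition~3.4]{Wil15}.
The operator $h$ in~\eqref{eq.key} appears in~\cite{Idr19}, following~\cite[Lemma~8.3]{LV14}, where it is applied after part of the differential has been filtered away.
Our point is that it satisfies a closed formula for the full differential.

\medskip\noindent
\emph{Roadmap.}
Section~\ref{sec.background} fixes notation.
Section~\ref{sec.graphs} constructs $\TT$ and its two evaluations.
Section~\ref{sec.proof} proves Theorem~\ref{thm.A}, with dimensions $2$ and $3$ treated last.
Section~\ref{sec.framed} proves Theorem~\ref{thm.B}.
A glossary follows the references.

\section{Background and conventions}
\label{sec.background}

From now on $M$ is a simply connected closed smooth oriented manifold of dimension $n \ge 2$.
(The only other case is the point, where both algebras in Theorem~\ref{thm.A} equal $\R$ for $k \le 1$ and are acyclic for $k \ge 2$.)

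\subsection{CDGAs and systems}

We work over $\R$, with cohomological gradings and the Koszul sign rule.
CDGAs may be $\mathbb{Z}$-graded.
This does not weaken Theorem~\ref{thm.A}.
Indeed, a map from a Sullivan algebra lifts up to homotopy along any quasi-isomorphism, and the proof by induction on generators~\cite[\S12]{FHT01} uses no bound on the degrees of the targets.
So the two ends of our zigzags have a common Sullivan model.

We write $Ux$ for $U \sqcup \{x\}$, and $U/W$ for $(U \setminus W) \sqcup \{*\}$.
A \textbf{system} is a functor $N$ from finite sets and injections to CDGAs, for example $U \mapsto \Omega(\Conf_{U}(M))$.
Maps induced by inclusions are left implicit.
For $a \in N(\{1\})$ and $b \in N(\{1,2\})$, we write $a_{u}$ and $b_{uv}$ for their images under $1 \mapsto u$, $2 \mapsto v$.
We call $b$ \textbf{symmetric} if $b_{21} = (-1)^{n} b_{12}$.
This notation applies to the tensor powers of a CDGA, whose product we denote by $\mu$.
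Note that
\begin{equation}
  \label{eq.odd}
  \mu(b) = 0 \quad \text{if $b$ is a symmetric tensor and $n$ is odd.}
\end{equation}

\subsection{The Lambrechts--Stanley CDGAs}
\label{sec.LS}

A \textbf{Poincar\'e duality CDGA} is a finite-dimensional, nonnegatively graded CDGA $A$ with $A^{0} = \R$, together with a map $\varepsilon : A^{n} \to \R$ such that $\varepsilon d = 0$ and the pairing $\varepsilon(ab)$ is perfect.
Its \textbf{diagonal} is the element $\Delta_{A} \in (A \otimes A)^{n}$ determined by
\begin{equation}
  \label{eq.diag}
  (\varepsilon \otimes 1)\bigl(\Delta_{A} \cdot (a \otimes 1)\bigr) = a \qquad (a \in A).
\end{equation}
It is a symmetric cocycle, it is annihilated by $a \otimes 1 - 1 \otimes a$, and $\varepsilon\mu(\Delta_{A})$ is the Euler characteristic.
The algebra $\GA(U)$ is generated over $A^{\otimes U}$ by elements $\omega_{uv} = (-1)^{n} \omega_{vu}$ of degree $n-1$, for $u \ne v$ in $U$, subject to
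\begin{equation}
  \label{eq.rel}
  \omega_{uv}^{2} = 0, \qquad
  \omega_{uv}\omega_{vw} + \omega_{vw}\omega_{wu} + \omega_{wu}\omega_{uv} = 0, \qquad
  (a_{u} - a_{v})\,\omega_{uv} = 0.
\end{equation}
Its differential is $d\omega_{uv} = (\Delta_{A})_{uv}$.
The generators $\omega_{uv}$ with the first two relations present $\en(U)$~\cite{Coh76}.

Multiplying $\Delta_{A}$ by a nonzero scalar amounts to rescaling all the $\omega_{uv}$, so it does not change the pair $(\GA,\en)$ up to isomorphism.
It is therefore harmless that our diagonal is $(-1)^{n}$ times that of~\cite{Idr19}, and we are free to rescale $\varepsilon$.

Let $A$ be as in Theorem~\ref{thm.A}.
Choose a minimal model $R$ of $M$ and quasi-isomorphisms
\[ A \xleftarrow{\;\rho\;} R \xrightarrow{\;\sigma\;} \Omega(M). \]
We use them to identify the three cohomology algebras with a single algebra $H$, and we rescale $\varepsilon$ so that it agrees with $\int_{M}$ on $H$.
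We have $H^{1} = H^{n-1} = 0$.
Fix a symmetric cocycle $\Delta \in R \otimes R$ representing the diagonal of $H$.
Then $\rho(\Delta)$ is cohomologous to $\Delta_{A}$, and $\sigma(\Delta)$ is, up to sign, Poincar\'e dual to the diagonal of $M \times M$.

\subsection{Compactified configuration spaces}
\label{sec.FM}

We use the following standard facts~\cite{AS94,BT94,Sin04}.
The space $\Conf_{V}(M)$ is the interior of a compact manifold with corners $\FM_{M}(V)$, and the maps that forget points extend smoothly.
For $U \subset V$, the restriction of $\FM_{M}(V) \to \FM_{M}(U)$ over the interior $\Conf_{U}(M)$ is a smooth bundle with compact fibers.
The codimension one faces of the fibers correspond to the subsets $S \subset V$ with $|S| \ge 2$ and $|S \cap U| \le 1$.
The open face where the points of $S$ collide is
\[ \Conf_{V/S}(M) \times_{M} X_{S}. \]
Here $X_{S} \to M$ is the bundle of configurations of $S$ in the tangent spaces, modulo translations and positive dilations.
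Its fibers have dimension $n|S|-n-1$.
In particular $\partial\FM_{M}(2) = X_{\{1,2\}}$ is the tangent sphere bundle.

We normalize integration along fibers by $\int (\alpha \wedge \pi^{*}\alpha') = (\int\alpha) \wedge \alpha'$.
For compact fibers of dimension $p$, Stokes' formula reads
\begin{equation}
  \label{eq.stokes-forms}
  \int d\alpha - (-1)^{p}\, d\!\int \alpha = \int_{\partial} \alpha .
\end{equation}

\section{Labeled graphs as formal integrals}
\label{sec.graphs}

In this section $n \ge 3$.

\subsection{The graph algebra \texorpdfstring{$\TT$}{T}}

Let $\PP(V)$ be the CDGA obtained from $R^{\otimes V}$ by freely adjoining generators $e_{uv} = (-1)^{n} e_{vu}$ of degree $n-1$, for $u \ne v$, with $de_{uv} = \Delta_{uv}$.
We picture a monomial as a graph without loops on the vertex set $V$, with vertices labeled by $R$.
Multiple edges occur only when $n$ is odd.

For $x \ne v$, let $m_{xv} : \PP(V) \to \PP(V \setminus x)$ be the map of graded algebras which sends $e_{xv}$ to $0$ and otherwise replaces $x$ by $v$.
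Let $\partial_{xv}$ be the left derivative with respect to $e_{xv}$.
The \textbf{residue}
\[ r_{xv} = m_{xv}\partial_{xv} \]
has degree $1-n$ and is a derivation along $m_{xv}$.
If $\gamma$ does not contain $e_{xv}$, then $r_{xv}(e_{xv}^{j}\gamma)$ equals $m_{xv}\gamma$ for $j = 1$ and vanishes otherwise.
It follows that $d r_{xv} = (-1)^{n-1} r_{xv} d$; the case $j = 2$ uses~\eqref{eq.odd}.

\begin{defin}
  The graded vector space $\TT(U)$ is spanned by the expressions
  \[ \int_{I} \gamma = \int_{x_{1}} \cdots \int_{x_{p}} \gamma, \qquad I = \{x_{1},\dots,x_{p}\}, \quad \gamma \in \PP(U \sqcup I). \]
  They are linear in $\gamma$, and the variables in $I$ may be renamed.
  Each $\int_{x}$ is a symbol of degree $-n$, so that $\int_{x}\int_{y} = (-1)^{n}\int_{y}\int_{x}$.
  For disjoint $I$ and $J$, the product is $(\int_{I}\gamma)(\int_{J}\gamma') = (-1)^{n|J|\deg\gamma}\int_{I}\int_{J}\gamma\gamma'$.
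  The differential is
  \begin{equation}
    \label{eq.D}
    D\int_{I}\gamma = (-1)^{n|I|} \Bigl( \int_{I} d\gamma - \sum_{\{x,v\}} \int_{I \setminus x} r_{xv}\gamma \Bigr).
  \end{equation}
  The sum runs over the two-element subsets $\{x,v\} \subset U \sqcup I$ with $x \in I$, and the sign of the word $\int_{I \setminus x}$ is fixed by $\int_{I} = \int_{I \setminus x}\int_{x}$.
\end{defin}

If both $x$ and $v$ lie in $I$, exchanging their roles produces the sign $(-1)^{n}$ twice, so~\eqref{eq.D} is unambiguous.
We call the vertices in $I$ \textbf{internal}.
The operator $D$ is the sum of three parts.
The first, $d_{R}$, differentiates a label.
The second \textbf{splits} an edge, replacing it by $\Delta$.
The third \textbf{contracts} an edge with an internal endpoint.

Prefixing $\int_{x}$ defines a $\TT(U)$-linear map $\int_{x} : \TT(Ux) \to \TT(U)$.
We also define $r_{xu} : \TT(Ux) \to \TT(U)$ by $r_{xu}\int_{I}\gamma = \int_{I} r_{xu}\gamma$.
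Separating the terms $\{x,u\}$ in~\eqref{eq.D} gives the \textbf{formal Stokes formula}
\begin{equation}
  \label{eq.stokes}
  \int_{x} D\alpha - (-1)^{n} D\int_{x}\alpha = \sum_{u \in U} r_{xu}\alpha \qquad (\alpha \in \TT(Ux)).
\end{equation}

\begin{lem}
  The algebras $\TT(U)$ with the differential $D$ form a system.
\end{lem}

\begin{proof}
  Naturality and the Leibniz rule hold because $r_{xv}$ is linear over the elements that do not involve $x$.
  By~\eqref{eq.stokes} and induction on the number of internal vertices, $D^{2} = 0$ follows from $D r_{xu} = (-1)^{n-1} r_{xu} D$.
  This identity holds on $\PP$.
  By~\eqref{eq.stokes} again, it passes from $\alpha \in \TT(Uxy)$ to $\int_{y}\alpha$ provided that
  \[ \sum_{v \in U} r_{yv} r_{xu} = (-1)^{n-1} r_{xu} \sum_{v \in Ux} r_{yv}. \]
  The terms with $v \ne u,x$ agree.
  Let $m$ merge $x$ and $y$ into $u$.
  By the chain rule, the remaining terms are
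  \begin{align*}
    r_{yu} r_{xu} & = m(\partial_{yu} + \partial_{yx})\partial_{xu}, \\
    r_{xu}(r_{yu} + r_{yx}) & = m(\partial_{xu} + \partial_{xy})\partial_{yu} + m(\partial_{xu} + \partial_{yu})\partial_{yx} = m\,\partial_{xu}(\partial_{yu} + \partial_{yx}),
  \end{align*}
  where we used $\partial_{xy}\partial_{yu} = -\partial_{yu}\partial_{yx}$.
  They differ by the factor $(-1)^{n-1}$, as required.
\end{proof}

\subsection{Evaluation in \texorpdfstring{$\GA$}{G\_A}}

The operators $m_{xu}$ and $r_{xu}$ also make sense on $\GA$, with $\omega$ in place of $e$.
Indeed, $m_{xu}$ sends each relation in~\eqref{eq.rel} into the ideal of relations, and $r_{xu}$ sends it to zero.
We have
\begin{equation}
  \label{eq.basis}
  \GA(Ux) \cong \bigl(A \otimes \GA(U)\bigr) \oplus \bigoplus_{u \in U} \omega_{xu}\,\GA(U).
\end{equation}
The relations show that these summands span.
The coefficient of $\omega_{xu}$ is recovered by $r_{xu}$, and the first component is recovered by setting all the $\omega_{xu}$ to zero.

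Define $\int_{x} : \GA(Ux) \to \GA(U)$ by setting all the $\omega_{xu}$ to zero and applying $\varepsilon$ to the factor $x$.
Thus, for $\alpha \in \GA(U)$,
\[ \int_{x} a_{x}\alpha = \varepsilon(a)\alpha, \qquad \int_{x} \omega_{xu}\alpha = 0. \]
This map is $\GA(U)$-linear and natural in $U$.
It commutes with the residues that do not involve $x$, and $\int_{x}\int_{y} = (-1)^{n}\int_{y}\int_{x}$.
Moreover, \emph{Stokes' formula~\eqref{eq.stokes} holds in $\GA$}.
On $a_{x}\alpha$ both sides vanish, because $\varepsilon d = 0$.
On $\omega_{xu}\alpha$ both sides equal $\alpha$, by~\eqref{eq.diag}.

\begin{prop}
  \label{prop.q}
  Choose a symmetric $\beta \in (A \otimes A)^{n-1}$ with $d\beta = \rho(\Delta) - \Delta_{A}$.
  There is a morphism of systems $q : \TT \to \GA$ given by
  \[ q(a_{u}) = \rho(a)_{u}, \qquad q(e_{uv}) = \omega_{uv} + \beta_{uv}, \qquad q\int_{I}\gamma = \int_{I} q(\gamma). \]
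\end{prop}

\begin{proof}
  On $\PP$ this is a morphism of CDGAs, and it commutes with residues.
  Indeed, if $\gamma$ does not contain $e_{xv}$, then $r_{xv} q(\gamma) = 0$, and for $j \ge 1$ we have
  \[ r_{xv}\, q(e_{xv}^{j}\gamma) = j\,\mu(\beta)_{v}^{j-1}\, q(m_{xv}\gamma). \]
  Exponents $j \ge 2$ occur only for odd $n$, and then $\mu(\beta) = 0$.
  The properties of $\int_{x}$ show that the extension to $\TT$ is well defined, natural and multiplicative, and that it commutes with $\int_{x}$ and $r_{xu}$.
  Since~\eqref{eq.stokes} holds on both sides, $q$ is a chain map by induction on $|I|$.
\end{proof}

\subsection{Evaluation in differential forms}

The class of $\sigma(\Delta)$ vanishes on the complement of the diagonal.
Hence there is a form $\varphi \in \Omega^{n-1}(\FM_{M}(2))$ with $d\varphi = \sigma(\Delta)$, and by averaging we may take it symmetric.
We call any such form a \textbf{propagator}.
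Apply~\eqref{eq.stokes-forms} to $\varphi_{xu}$ and the map that forgets $x$.
The integral of $\varphi_{xu}$ over each boundary sphere is then $\int_{x}\sigma(\Delta)_{xu}$, which equals $1$ by~\eqref{eq.diag}.

Substituting $\sigma(a)_{u}$ for $a_{u}$ and $\varphi_{uv}$ for $e_{uv}$ gives CDGA maps $f : \PP(V) \to \Omega(\FM_{M}(V))$.

\begin{prop}
  \label{prop.f}
  Integrating $f(\gamma)$ along the fibers of $\FM_{M}(U \sqcup I)$ over $\Conf_{U}(M)$ defines a morphism of systems
  \[ f : \TT(U) \to \Omega(\Conf_{U}(M)), \qquad f\int_{I}\gamma = \int_{I} f(\gamma). \]
\end{prop}

\begin{proof}
  The fibers are compact and agree with $M^{I}$ up to sets of measure zero.
  We orient them so that $\int_{I}$ is the iterated integral.
  Then $f$ is well defined and natural, and it is multiplicative by Fubini's theorem.
  It remains to identify the boundary term of~\eqref{eq.stokes-forms} with the sum in~\eqref{eq.D}.

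  Let $\gamma$ be a graph, let $S$ index a face, and let $\gamma_{S}$ be the product of the edges of $\gamma$ with both ends in $S$.
  On this face $f(\gamma_{S})$ is pulled back from $X_{S}$, and the other factors of $f(\gamma)$ are pulled back from $\Conf_{V/S}(M)$.
  Let $\tau \in \Omega(M)$ be the integral of $f(\gamma_{S})$ along $X_{S} \to M$.
  If $S = \{x,v\}$ and $\gamma_{S} = e_{xv}$, then $\tau = 1$, and the face contributes $\int_{I \setminus x} f(r_{xv}\gamma)$.
  We claim that $\tau = 0$ in all other cases.
  Valences below are counted in $\gamma_{S}$.
  \begin{itemize}
  \item Suppose that every vertex of $S$ is at least trivalent.
    Then
    \[ \deg\tau \ge \tfrac{3}{2}(n-1)|S| - (n|S|-n-1) = \tfrac{1}{2}(n-3)|S| + n + 1 > n. \]
  \item Suppose that $x$ is bivalent, with neighbors $u$ and $v$ (possibly equal).
    The substitution $x \mapsto u+v-x$ is an involution of the fibers of $X_{S}$, defined off a set of measure zero.
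    It multiplies the orientation by $(-1)^{n}$, and it sends $\varphi_{xu}\varphi_{xv}$ to $\varphi_{vx}\varphi_{ux} = (-1)^{n-1}\varphi_{xu}\varphi_{xv}$.
    So $\tau = -\tau$.
  \item Suppose that $x$ is isolated, or that $|S| \ge 3$ and $x$ is univalent with neighbor $v$.
    Then $f(\gamma_{S})$ is pulled back from $X_{S \setminus x}$ or from $X_{S \setminus x} \times_{M} X_{\{x,v\}}$ respectively, where $X_{S \setminus x} = M$ if $|S| = 2$.
    These bundles have smaller fiber dimension than $X_{S}$, so $\tau = 0$.
    \qedhere
  \end{itemize}
\end{proof}

\section{From the model to forms}
\label{sec.proof}

Let $F = \TT(\varnothing)$ be the CDGA of \textbf{closed graphs}, that is, of graphs with only internal vertices.
As a graded $F$-module, $\TT(U)$ is free on the space of graphs without closed components.
For a CDGA map $Z : F \to B$ we define the system
\[ \TT_{Z}(U) = \TT(U) \otimes_{F} B, \]
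in which closed components are replaced by their values under $Z$.
The operators $\int_{x}$ and $r_{xu}$ are $F$-linear, so they act on $\TT_{Z}$ and satisfy~\eqref{eq.stokes} there.

\subsection{Adding a point}

Let $N$ be a system equipped with a morphism from $\TT$.
Consider the complex
\[ L_{N}(U) = \bigl(R \otimes N(U)\bigr) \oplus \bigoplus_{u \in U} e_{xu} N(U), \qquad d(e_{xu}\alpha) = \Delta_{xu}\alpha + (-1)^{n-1} e_{xu}\, d\alpha, \]
where the factor $R$ is placed at $x$.
Multiplication gives a chain map $L_{N}(U) \to N(Ux)$.
We say that $N$ has the \textbf{Gysin property} if this map is a quasi-isomorphism for all $U$.

\begin{lem}
  \label{lem.gysin}
  The systems $\GA$ and $\Omega(\Conf_{\bullet}(M))$ have the Gysin property.
\end{lem}

\begin{proof}
  For $\GA$, compare with~\eqref{eq.basis}.
  The map is the quasi-isomorphism $\rho \otimes 1$ on the first summand, and it is an isomorphism on the quotients by the first summands.

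  For forms, we compare the cones of $R \otimes N(U) \to L_{N}(U)$ and $R \otimes N(U) \to N(Ux)$.
  The cohomology of the first cone is the free $H^{*}(\Conf_{U}(M))$-module on the relative cocycles $(\Delta_{xu},e_{xu})$.
  The second cone computes the cohomology of the pair $(M \times \Conf_{U}(M), \Conf_{Ux}(M))$.
  By the Thom isomorphism, this is the free module on the Thom classes of the disjoint submanifolds $\{x = u\}$.
  These classes are the pullbacks of a generator of $H^{n}(M^{2},\Conf_{2}(M)) \cong \R$.
  Finally, the relative cocycle $(\sigma(\Delta),\varphi)$ is such a generator, since its image in $H^{n}(M^{2})$ is nonzero.
\end{proof}

\begin{prop}
  \label{prop.key}
  Let $g : \TT_{Z} \to N$ be a morphism to a system with the Gysin property.
  If $g$ is a quasi-isomorphism for $U = \varnothing$, then it is a quasi-isomorphism for all $U$.
\end{prop}

\begin{proof}
  The complex $L(U) = L_{\TT_{Z}}(U)$ is a subcomplex of $\TT_{Z}(Ux)$.
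  It is spanned by the graphs in which $x$ is either isolated, or is labeled by $1$ and has a single edge, which ends in $U$.

  For $\alpha \in \TT_{Z}(Ux)$, let $\alpha^{y} \in \TT_{Z}(Uy)$ be obtained by renaming $x$ to a new vertex $y$.
  Put
  \[ h\alpha = (-1)^{n-1} \int_{y} e_{yx}\,\alpha^{y} \in \TT_{Z}(Ux). \]
  We have $r_{yx}(e_{yx}\alpha^{y}) = \alpha$, and $r_{yu}(e_{yx}\alpha^{y}) = -e_{xu}\, r_{xu}\alpha$ for $u \in U$.
  Stokes' formula~\eqref{eq.stokes} for $e_{yx}\alpha^{y}$ therefore says that
  \begin{equation}
    \label{eq.key}
    \alpha = (Dh + hD)\alpha + \int_{y} \Delta_{yx}\,\alpha^{y} + \sum_{u \in U} e_{xu}\, r_{xu}\alpha .
  \end{equation}
  The last two terms lie in $L(U)$.
  Hence $L(U) \to \TT_{Z}(Ux)$ is surjective on cohomology.

  Assume that $g$ is a quasi-isomorphism for $U$.
  Then $L(U) \to L_{N}(U)$ is a quasi-isomorphism by the five lemma.
  By the Gysin property, so is the composite
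  \[ L(U) \longrightarrow \TT_{Z}(Ux) \xrightarrow{\;g\;} N(Ux). \]
  The first arrow is thus also injective on cohomology, and both arrows are quasi-isomorphisms.
\end{proof}

\subsection{The two partition functions are homotopic}
\label{sec.homotopy}

In this subsection $n \ge 4$.
The restrictions $f, q : F \to \R$ are called \textbf{partition functions}.
In view of Proposition~\ref{prop.key}, it remains to join them by a homotopy.

Let $C_{m}$ be the span of the connected closed graphs with $m$ edges, and let $C_{m}^{i}$ be its part of degree $i$.
The algebra $F$ is freely generated by $\bigoplus_{m} C_{m}$.
Let $F_{<m}$ be the sub-CDGA generated by $C_{0},\dots,C_{m-1}$.
Then $(D - d_{R})\,C_{m} \subset F_{<m}$.
More precisely, for $m \ge 1$,
\begin{equation}
  \label{eq.triangular}
  (D - d_{R})\,C_{m+1} \subset C_{m} \oplus (C_{0} \cdot C_{m}) \oplus F_{<m}.
\end{equation}
The middle summand comes from splitting an edge at a \textbf{leaf}, that is, at a univalent vertex.

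Let $K_{m} = H^{*}(C_{m},d_{R})$.
By the K\"unneth formula, it is the span of the same graphs with labels in $H$.
The first two components of~\eqref{eq.triangular} anticommute with $d_{R}$.
Passing to cohomology and applying $\varepsilon$ to the factor $K_{0}$, we obtain maps
\[ \delta : K_{m+1} \to K_{m} \qquad (m \ge 1). \]
They satisfy $\delta^{2} = 0$.
Indeed, the construction of $F$ and $q$ also applies with $R = A = H$ and $\beta = 0$, and $\delta$ is then the map induced by $D$ on $\ker q / (\ker q)^{2}$.

\begin{lem}
  \label{lem.exact}
  For $m \ge 2$, the sequence $K_{m+1}^{-1} \xrightarrow{\delta} K_{m}^{0} \xrightarrow{\delta} K_{m-1}^{1}$ is exact.
\end{lem}

\begin{proof}
  Let $x$ be a leaf with label $a$ and neighbor $v$.
  Splitting and contracting its edge contribute the factor $\int_{x}\Delta_{xv}a_{x} - a_{v}$, which vanishes by~\eqref{eq.diag} when $\int_{x}$ is evaluated by $\varepsilon$.
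  So $\delta$ contracts the edges that do not end at a leaf, and splits the edges that do not disconnect the graph.

  Take the labels from a homogeneous basis of $H$ containing $1$.
  Call a vertex \emph{plain} if it is bivalent and labeled by $1$.
  A graph with only plain vertices is a polygon of degree $-m < 0$; we say that it has no strands.
  In any other graph, the edges are partitioned into \emph{strands}, the maximal paths whose inner vertices are plain.
  Filter by the pair (first Betti number, number of strands), ordered lexicographically.
  This filtration is finite on each $K_{m}$.
  Splitting an edge lowers it, and so does contracting a strand of length one.
  On graphs other than polygons, the associated graded differential $\delta_{0}$ therefore only shortens strands.

  Erasing the plain vertices leaves a labeled graph, the \emph{core}, whose edges are the strands.
  The graphs with a given core span a complex under $\delta_{0}$.
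  It consists of the coinvariants, under the finite automorphism group of the core, of a tensor product with one factor for each strand.
  This factor has a basis $s_{j}$ indexed by the length $j \ge 1$, or $j \ge 2$ if the strand is a loop.
  The two contractions at a plain vertex $x$ have opposite signs, because $(r_{xu} + r_{xv})(e_{ux}e_{xv}) = 0$.
  Suppose that $\ell \in \{0,1,2\}$ ends of the strand are leaves.
  For $j \ge 2$, the element $\delta_{0}s_{j}$ is then an alternating sum of $j - \ell$ copies of $s_{j-1}$:
  \[ \delta_{0}s_{j} = \pm s_{j-1} \ \text{ if $j - \ell$ is odd}, \qquad \delta_{0}s_{j} = 0 \ \text{ otherwise}. \]
  So the factor is acyclic if $\ell = 1$ or the strand is a loop.
  In the other cases its cohomology is spanned by $s_{1}$.

  Apart from polygons and graphs with one edge, the cohomology of $\delta_{0}$ is thus spanned by graphs with no leaves and no plain vertices.
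  The degree of a closed graph with labels $a_{v}$ is
  \[ \sum_{v} \Bigl( \frac{n-1}{2}\operatorname{val}(v) - n + \deg a_{v} \Bigr). \]
  A vertex of valence at least three contributes at least $(n-3)/2 > 0$.
  A bivalent vertex that is not plain contributes $\deg a_{v} - 1 > 0$, since $H^{1} = 0$.
  Hence there is no cohomology in degree $0$ for $m \ge 2$.
\end{proof}

\begin{prop}
  \label{prop.homotopy}
  For a suitable choice of $\beta$ in Proposition~\ref{prop.q}, there is a CDGA map $Z : F \to \R[t,dt]$ whose values at $t = 0$ and $t = 1$ are $Z_{0} = f$ and $Z_{1} = q$.
\end{prop}

\begin{proof}
  Every linear form $\eta$ on $\bigoplus_{m} C_{m}^{1}$ determines a homotopy starting at $f$.
  Define an algebra map $Z$ on the generators $c \in C_{m}$, by induction on $m$, as follows:
  \[ Z(c) = \eta(c)\,dt \ \text{ if } \deg c = 1, \qquad Z(c) = f(c) + \int_{0}^{t} Z(Dc) \ \text{ if } \deg c = 0, \]
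  and $Z(c) = 0$ in the other degrees.
  The equation $dZ(c) = Z(Dc)$ is clear unless $\deg c = -1$.
  In that case $dZ(Dc) = Z(D^{2}c) = 0$, so $Z(Dc)$ is the constant $f(Dc) = 0$.
  Thus $Z$ is a CDGA map.

  We now adjust $\eta$ so that $Z_{1} = q$ on $C_{m}$, assuming that this holds on $F_{<m}$.
  Let $\xi$ be the restriction of $q - Z_{1}$ to $C_{m}^{0}$.
  Both $q$ and $Z_{1}$ vanish on $D C_{m}$.
  Hence $\xi$ vanishes on $d_{R}$-coboundaries and induces a linear form $\bar\xi$ on $K_{m}^{0}$.
  It suffices to arrange that $\bar\xi = 0$.
  Indeed, in that case $\xi = \lambda d_{R}$ for some linear form $\lambda$ on $C_{m}^{1}$.
  Adding $\lambda$ to $\eta$ adds $\xi$ to $Z_{1}$ on $C_{m}^{0}$ and changes nothing on $F_{<m}$.

  \emph{The case $m = 0$.}
  Here $\bar\xi = 0$, since $\varepsilon$ and $\int_{M}$ agree on $H$.
  Note also that $Z_{t}$ induces $\varepsilon$ on $K_{0}$ for every $t$, whatever $\eta$ is.

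  \emph{The case $m = 1$.}
  By Poincar\'e duality, there is a unique class $\beta' \in (H \otimes H)^{n-1}$ such that
  \[ \bar\xi\Bigl(\int_{x}\int_{y} e_{xy} b_{xy}\Bigr) = \int_{x}\int_{y} \beta'_{xy} b_{xy} \qquad \text{for all } b \in (H \otimes H)^{n+1}, \]
  where the right-hand side is evaluated by $\varepsilon$.
  Exchanging the names $x$ and $y$ shows that $\beta'$ is symmetric.
  On the other hand $q(\int_{x}\int_{y} e_{xy} b_{xy}) = \int_{x}\int_{y} \beta_{xy}\,\rho(b)_{xy}$ for $b \in R \otimes R$.
  Subtracting from $\beta$ any symmetric cocycle representing $\beta'$ therefore makes $\bar\xi$ vanish.
  It does not change $q$ on $C_{0}$.

  \emph{The case $m \ge 2$.}
  Let $c \in C_{m+1}^{-1}$ be a $d_{R}$-cocycle.
  By~\eqref{eq.triangular}, we have $0 = (q - Z_{1})(Dc) = \bar\xi(\delta[c])$.
  Lemma~\ref{lem.exact} then gives $\bar\xi = \bar\kappa\,\delta$ for a linear form $\bar\kappa$ on $K_{m-1}^{1}$.
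  Represent it by a linear form $\kappa$ on $C_{m-1}^{1}$ with $\kappa d_{R} = 0$, and add $\kappa$ to $\eta$.
  Among the generators of $F_{<m}$, this changes $Z$ only on $C_{m-1}^{1}$, by $\kappa\,dt$.
  In particular $Z_{1}$ is unchanged on $F_{<m}$.
  Now let $c \in C_{m}^{0}$ be a $d_{R}$-cocycle.
  By~\eqref{eq.triangular}, and because $Z_{t}$ induces $\varepsilon$ on $K_{0}$, the form $Z(Dc)$ changes by $\bar\kappa(\delta[c])\,dt$.
  So $Z_{1}(c)$ changes by $\bar\xi[c]$, and the new $\bar\xi$ is zero.

  The restriction of $\eta$ to $C_{m}^{1}$ is modified only at the steps $m$ and $m+1$.
  The process therefore defines a linear form $\eta$ for which $Z_{1} = q$ on all of $F$.
\end{proof}

\begin{thrm}[Precise version of Theorem~\ref{thm.A} for $n \ge 4$]
  \label{thm.precise}
  With $Z$ as in Proposition~\ref{prop.homotopy}, the maps $q$ and $f$ induce quasi-isomorphisms of systems
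  \[ \GA(U) \xleftarrow{\;t=1\;} \TT_{Z}(U) \xrightarrow{\;t=0\;} \Omega(\Conf_{U}(M)). \]
\end{thrm}

\begin{proof}
  For $U = \varnothing$ these are the two evaluations $\R[t,dt] \to \R$, which are quasi-isomorphisms.
  Apply Lemma~\ref{lem.gysin} and Proposition~\ref{prop.key}.
\end{proof}

\subsection{Dimensions 2 and 3}

If $n = 2$, then $M = \mathbb{CP}^{1}$.
The differential of $A$ vanishes on $A^{0} = \R$, and it vanishes on $A^{1}$ because $\varepsilon d = 0$.
So $A = H$, and Theorem~\ref{thm.A} is a case of Kriz's theorem that $\mathtt{G}_{H^{*}(X)}(k)$ models $\Conf_{k}(X)$ for every smooth complex projective variety $X$~\cite{Kri94}.

If $n = 3$, the degree count in Lemma~\ref{lem.exact} fails, but we can avoid closed graphs altogether.
By Poincar\'e duality, $R$ is the exterior algebra on a generator $\nu$ of degree $3$ and integral $1$, and $\Delta = \nu \otimes 1 - 1 \otimes \nu$.
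The case $k = 0$ is trivial, so we may single out one point $o$ of the configuration.
The elements
\[ \theta_{uv} = e_{uv} + e_{vo} + e_{ou} \qquad (u,v \ne o) \]
are symmetric cocycles.
(This combination is used for $A = H^{*}(S^{3})$ in~\cite{Idr19}, in an argument credited to Willwacher.)
Let $\Gamma(U) \subset \TT(Uo)$ be the subalgebra spanned by the elements $a_{o}\int_{I}\gamma$, where $a \in R$ and $\gamma$ is a monomial in the $\theta_{uv}$ whose graph on $U \sqcup I$ has no component contained in $I$.

For $x,v \ne o$, the residue $r_{xv}$ acts on monomials in the $\theta$'s as it does on monomials in the $e$'s.
Moreover $m_{xo}\theta_{xw} = 0$ and $r_{xo}\theta_{xw} = -1$.
So $r_{xo}$ kills a monomial unless $x$ is a leaf, and in that case it deletes the leaf, up to sign.
It follows that $\Gamma(U)$ is stable under $D$.

Let $N$ be $\GA$ or $\Omega(\Conf_{\bullet}(M))$.
We show by induction on $|U|$ that $\Gamma(U) \to N(Uo)$ is a quasi-isomorphism.
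For $U = \varnothing$ this map is $\rho$ or $\sigma$.
For $\alpha \in \Gamma(Ux)$, put $h\alpha = \int_{y}\theta_{yx}\alpha^{y} \in \Gamma(Ux)$.
Stokes' formula now gives
\[ \alpha = (Dh + hD)\alpha + m_{xo}\alpha + \sum_{u \in U}\theta_{xu}\, r_{xu}\alpha, \]
where $m_{xo}\alpha$ is the part of $\alpha$ in which $x$ is isolated.
So the inclusion of the subcomplex $\Gamma(U) \oplus \bigoplus_{u}\theta_{xu}\Gamma(U)$ in $\Gamma(Ux)$ is surjective on cohomology.
The corresponding subcomplex $N(Uo) \oplus \bigoplus_{u}\theta_{xu}N(Uo)$ of $L_{N}(Uo)$ has quotient $\nu_{x}N(Uo) \oplus e_{xo}N(Uo)$.
This quotient is acyclic, since $de_{xo} = \nu_{x}$ in it.
By Lemma~\ref{lem.gysin}, the induction ends as in Proposition~\ref{prop.key}.
This completes the proof of Theorem~\ref{thm.A}.
\qed

\section{The action of the Fulton--MacPherson operad}
\label{sec.framed}

Let $M$ be framed, and oriented by its framing, with $n \ge 4$.
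We check that the zigzag of Theorem~\ref{thm.precise} respects the operadic structure.

\subsection{Semi-algebraic forms and formality}

As the statement of Theorem~\ref{thm.B} presupposes, $M$ and its framing are taken to be semi-algebraic.
The module structure consists of the insertion maps
\[ \circ_{W} : \FM_{M}(U/W) \times \FM_{n}(W) \to \FM_{M}(U) \qquad (W \subset U). \]
Hopf cooperads and comodules are cooperads and comodules in CDGAs; we write $c_{W}$ for their structure maps.
As in~\cite{LV14,Idr19}, a morphism to $(\OmPA(\FM_{M}),\OmPA(\FM_{n}))$ is a pair $(f,f_{n})$ of collections of CDGA maps such that $\circ_{W}^{*} f = (f \times f_{n})\,c_{W}$ and $\circ_{W}^{*} f_{n} = (f_{n} \times f_{n})\,c_{W}$.
We quote two tools.

\medskip\noindent
\emph{Fiber integration} (\cite[\S8]{HLTV11}, \cite[\S2 and Appendix~C]{CW23}).
The forgetful maps between the spaces $\FM_{M}(V)$ are semi-algebraic bundles over the whole base.
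There is a quasi-isomorphic sub-CDGA $\Omtr \subset \OmPA$ of \emph{trivial forms}, which is stable under pullback and contains the round volume forms of spheres.
For an oriented semi-algebraic bundle $E \to Y$ with compact fibers, there is an integration map $\Omtr(E) \to \OmPA(Y)$.
It satisfies the formulas of Stokes and Fubini and commutes with base change.
It is additive over decompositions of the fibers and invariant under fiberwise maps of degree one.

\medskip\noindent
\emph{Formality} (\cite{Kon99}, \cite[Chapters~6--10]{LV14}, written in our sign conventions).
Let $\PP_{n}$ and $\TT_{n}$ be the graded algebras $\PP$ and $\TT$ for $R = \R$ and $\Delta = 0$.
For $S \subset V$, define an algebra map $c_{S} : \PP_{n}(V) \to \PP_{n}(V/S) \otimes \PP_{n}(S)$ by
\begin{equation}
  \label{eq.coprod}
  c_{S}(e_{uv}) = 1 \otimes e_{uv} \ \text{ if } u,v \in S, \qquad c_{S}(e_{uv}) = e_{[u][v]} \otimes 1 \ \text{ otherwise}.
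\end{equation}
The same formula gives the cooperad structure of $\en$.
It extends to $\TT_{n}$ by
\begin{equation}
  \label{eq.coprod-int}
  c_{W}\int_{I}\gamma = \sum_{J \subset I} \int_{I} c_{W \sqcup J}(\gamma),
\end{equation}
where $\int_{x}$ acts on the second tensor factor if $x \in J$, and on the first otherwise.
Let $\ell_{x}$ be the operator $\sum_{v}\partial_{xv}$ followed by setting all the edges at $x$ to zero.
It deletes $x$ if $x$ is a leaf, and vanishes otherwise.
Let $D'$ be the operator on $\TT_{n}$ obtained by adding $\sum_{x \in I}\int_{I \setminus x}\ell_{x}\gamma$ inside the parentheses in~\eqref{eq.D}.

Let $\DD$ be the quotient of $\TT_{n}$ by the graphs that have a multiple edge, a closed component, or an internal vertex of valence at most two.
The formality theorem states that $D'$ and~\eqref{eq.coprod-int} make $\DD$ a Hopf cooperad, and that there are quasi-isomorphisms of Hopf cooperads
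\[ \en \xleftarrow{\;q_{n}\;} \DD \xrightarrow{\;f_{n}\;} \OmPA(\FM_{n}). \]
The map $q_{n}$ sends $e_{uv}$ to $\omega_{uv}$ and kills the graphs with internal vertices.
The map $f_{n}$ replaces each edge by the round form $\vol$ of integral $1$ on $\FM_{n}(2) = S^{n-1}$, and integrates over the internal vertices.
In arity at most one it kills the graphs with internal vertices.

\subsection{Proof of Theorem~\ref{thm.B}}

Since $M$ is framed, its Euler characteristic vanishes, so $\mu(\Delta_{A}) = 0$.
Formula~\eqref{eq.coprod}, together with $c_{S}(a_{u}) = a_{[u]} \otimes 1$, therefore respects the differential of $\GA$.
It also respects the relations~\eqref{eq.rel}, and it is coassociative and counital on generators.
This makes $\GA$ a Hopf right $\en$-comodule.

\medskip\noindent
\emph{The choices.}
For a symmetric tensor $b$, the tensor
\[ \tilde{b} = b - \tfrac{1}{2}\bigl(\mu(b) \otimes 1 + 1 \otimes \mu(b)\bigr) \]
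is symmetric by~\eqref{eq.odd}, and $\mu(\tilde{b}) = 0$.
Since $\mu(\Delta)$ is exact, we may replace $\Delta$ by $\tilde\Delta$ and assume that $\mu(\Delta) = 0$.

Choose $\sigma$ and $\varphi$ in trivial forms.
On $\partial\FM_{M}(2) = M \times S^{n-1}$, the form $\varphi - \vol$ is closed and has fiber integral zero.
It is exact, because $H^{n-1} = 0$.
Extend a primitive to $\FM_{M}(2)$ using a semi-algebraic collar and a cutoff function, subtract its differential from $\varphi$, and symmetrize.
We obtain a propagator whose restriction to the boundary is $\vol$.

The integrals of Proposition~\ref{prop.f} now define a morphism of systems $f : \TT \to \OmPA(\FM_{M})$.
Indeed, the maps from $\FM_{M}(U \sqcup I \sqcup J)$ to $\FM_{M}(U \sqcup I) \times_{\FM_{M}(U)} \FM_{M}(U \sqcup J)$ have fiberwise degree one, which gives multiplicativity and naturality.
The fiberwise boundary is the union of the images of $\circ_{S}$, for the same subsets $S$ as in Section~\ref{sec.FM}.
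The forms $\tau$ become integrals of products of round forms over $\FM_{n}(S)$, and they were computed in the proof of Proposition~\ref{prop.f}.

The proofs of Lemma~\ref{lem.gysin} and Proposition~\ref{prop.homotopy} do not depend on the kind of forms used.
In the latter, the step $m = 1$ constrains $\beta$ only modulo coboundaries.
The element $\mu(\beta)$ is a cocycle of degree $n-1$, hence it is exact.
So at that step we may replace $\beta$ by $\tilde\beta$, and assume that $\mu(\beta) = 0$.
By Proposition~\ref{prop.key}, we obtain quasi-isomorphisms
\begin{equation}
  \label{eq.zigzag}
  \GA \xleftarrow{\;q\;} \TT_{Z} \xrightarrow{\;f\;} \OmPA(\FM_{M}).
\end{equation}

\medskip\noindent
\emph{The coaction on $\TT_{Z}$.}
Since $\mu(\Delta) = 0$, formula~\eqref{eq.coprod} and $c_{S}(a_{u}) = a_{[u]} \otimes 1$ define CDGA maps $c_{S} : \PP(V) \to \PP(V/S) \otimes \PP_{n}(S)$.
Formula~\eqref{eq.coprod-int} extends them to algebra maps $c_{W} : \TT(U) \to \TT(U/W) \otimes \DD(W)$.
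These are counital.
They are coassociative, because both iterated coactions sum over the ways of distributing the internal vertices among three factors.

To compare the differentials, we use three consequences of the chain rule:
\begin{align*}
  c_{S}\, r_{xv} & = (r_{xv} \otimes 1)\, c_{S} && \text{if } x,v \notin S, \\
  c_{S \setminus x}\, r_{xv} & = (1 \otimes r_{xv})\, c_{S} && \text{if } x,v \in S, \\
  (r_{x*} \otimes 1)\, c_{S} & = (1 \otimes \ell_{x})\, c_{Sx} && \text{if } x \notin S.
\end{align*}
The first two match the contraction terms of $c_{W}D$ with terms of $(D \otimes 1 + 1 \otimes D')\,c_{W}$.
The terms left over in the latter are the contractions of an internal vertex $x$ onto $*$, and the terms $\ell_{x}$.
They enter with opposite signs, so they cancel by the third identity.
Hence $\TT$ is a Hopf right $\DD$-comodule.
The coaction is $F$-linear, because closed components vanish in $\DD$.
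It therefore passes to $\TT_{Z}$.

\medskip\noindent
\emph{Compatibility with $q$.}
The identity $c_{W}q = (q \otimes q_{n})\,c_{W}$ holds on the generators of $\PP$, because $\mu(\beta) = 0$.
In $\GA$ we have $c_{W}\int_{x} = (\int_{x} \otimes\, 1)\,c_{W}$ for $x \notin W$.
Since $q_{n}$ kills the terms of~\eqref{eq.coprod-int} with $J \ne \varnothing$, the identity holds on all of $\TT$.

\medskip\noindent
\emph{Compatibility with $f$.}
For $|W| \le 1$, only the term $J = \varnothing$ survives $f_{n}$, and the required identity is the naturality of $f$.
Let $|W| \ge 2$.
The pullback of the bundle $\FM_{M}(U \sqcup I) \to \FM_{M}(U)$ along $\circ_{W}$ is the union of the product bundles
\[ \FM_{M}\bigl(U/W \sqcup (I \setminus J)\bigr) \times \FM_{n}(W \sqcup J), \qquad J \subset I, \]
embedded by $\circ_{W \sqcup J}$.
Here $J$ is the set of internal points that join the cluster $W$.
The fibers of these pieces meet in lower dimension, and each is oriented by the positions of the points of $I$.
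Because $\varphi$ restricts to $\vol$, the restriction of $f(\gamma)$ to the piece $J$ is $(f \times f_{n})\,c_{W \sqcup J}(\gamma)$.
Base change, additivity and Fubini's formula now give
\[ \circ_{W}^{*}\, f\int_{I}\gamma = \sum_{J \subset I}\int_{I}(f \times f_{n})\,c_{W \sqcup J}(\gamma) = (f \times f_{n})\,c_{W}\int_{I}\gamma. \]

Thus~\eqref{eq.zigzag} gives quasi-isomorphisms of Hopf right comodules
\[ (\GA,\en) \xleftarrow{\;\sim\;} (\TT_{Z},\DD) \xrightarrow{\;\sim\;} (\OmPA(\FM_{M}),\OmPA(\FM_{n})), \]
which proves Theorem~\ref{thm.B}.
\qed

\appendix
\section{Glossary of notation}

\small
\begin{tabular}{@{}ll@{}}
  $A$, $R$, $H$ & Poincar\'e duality model, minimal model and cohomology of $M$ (Section~\ref{sec.LS}) \\
  $\Delta_{A}$, $\Delta$ & diagonal cocycles in $A \otimes A$ and $R \otimes R$ (Section~\ref{sec.LS}) \\
  $\PP$, $\TT$ & labeled graphs without and with internal vertices (Section~\ref{sec.graphs}) \\
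  $m_{xv}$, $r_{xv}$, $\int_{x}$ & merging, residue and integration (Section~\ref{sec.graphs}) \\
  $q$, $f$ & evaluations in $\GA$ and in forms (Propositions~\ref{prop.q} and~\ref{prop.f}) \\
  $F$, $\TT_{Z}$ & closed graphs, and base change of $\TT$ along $Z : F \to B$ (Section~\ref{sec.proof}) \\
  $C_{m}$, $K_{m}$ & connected closed graphs with $m$ edges, labeled by $R$ or $H$ (Section~\ref{sec.homotopy}) \\
  $\DD$, $c_{W}$ & Kontsevich's cooperad and the cocompositions (Section~\ref{sec.framed})
\end{tabular}

\end{document}
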